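\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Ez}{\mathrm E_\zeta}
\newcommand{\Prob}{\mathrm P}
\newcommand{\I}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\bar u}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fm}{\mathfrak m}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\uu}{\mathrm u}
\newcommand{\rc}{\mathrm c}
\newcommand{\rr}{\mathrm r}
\newcommand{\st}{\mathrm{st}}
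\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Rp}{Re}
\DeclareMathOperator{\Ip}{Im}

\begin{document}

\title{Stability and fluctuations of periodic traveling waves of viscous conservation laws under homogeneous noise in several dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A spectrally stable periodic wave of a parabolic system with conservation laws, in dimension $d\ge3$, is forced everywhere and for all time by homogeneous Gaussian noise of strength $\sigma$, on a torus of $N^d$ period cells. Assuming that its Whitham system is strictly hyperbolic, we prove that the solution leaves a uniform $\delta$-neighborhood of the translates of the wave before time $t$ with probability at most $CN^d(1+t)e^{-c\delta^2/\sigma^2}$, where $c$ and $C$ do not depend on $N$. The exponent is optimal up to a constant factor. Fluctuations are Gaussian to leading order, uniformly in the wavelength, and follow a linear convection--diffusion dynamics with renormalized speeds. No entropy, comparison principle or invariant measure is assumed.
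\end{abstract}

\section{Introduction}

Periodic traveling waves of dissipative systems are observed in large domains, where they are disturbed continually and at every point. Their mathematical stability theory mostly concerns a single initial disturbance, which is left to spread and decay. In this paper we ask whether the spectral conditions of that theory also make a wave of a system of conservation laws stable under persistent, spatially homogeneous noise. Our main result is that \emph{in dimensions $d\ge3$, diffusive spectral stability and strict hyperbolicity of the Whitham system imply uniform orbital stability on space--time regions of volume $e^{c/\sigma^2}$}, where $\sigma$ is the strength of the noise. On regions of volume $e^{C/\sigma^2}$ this fails for an elementary reason: somewhere the noise is of order one. Thus the wave lasts as long, on the exponential scale, as it would if it had a spectral gap. Its phase stays coherent across the whole domain.

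Nonlinear stability for localized perturbations was obtained in dimensions $d\ge3$ by Oh and Zumbrun \cite{OZ}, following the work of Schneider \cite{S} on patterns and the low-frequency analysis of \cite{Se,OZ2}. Johnson and Zumbrun \cite{JZ1,JZ2} treated lower dimensions and the generic case, in which the zero eigenvalue carries a Jordan block. Modulated perturbations and their asymptotics on the line were studied in \cite{JNRZ}, and Rodrigues and Wheeler \cite{RW} have treated doubly periodic waves. These results require the perturbation, or suitable derivatives of its phase, to be localized. Homogeneous noise, by contrast, supplies in each unit of time a perturbation of squared $L^2$ norm comparable to $\sigma^2N^d$.

For stochastic equations, stability on exponentially long times is known for waves with a spectral gap; see Hamster and Hupkes \cite{HH} and MacLaurin \cite{M}. The gap is here at most of order $N^{-2}$. Van den Bosch and Hupkes \cite{BH} dispense with a gap for planar reaction--diffusion fronts, with noise localized in the transverse directions, and reach exponential times for $d\ge5$. With homogeneous noise, Gaussian behavior at large scales is known for the KPZ equation in $d\ge3$ \cite{MU}, and for stochastic Burgers and Navier--Stokes equations \cite{CGT,KRYZ}. Those works use the Cole--Hopf transform or an explicit Gaussian invariant measure, and a general system has neither. To our knowledge, the stability theorem below is new even for constant states of systems.

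We prove stability in Theorem \ref{t:main} and describe the fluctuations in Theorem \ref{t:gauss}. There are two main difficulties. First, the noise alters the characteristic speeds, and at long enough wavelengths any change of speed outweighs diffusion. The problem is therefore not a small perturbation of the linearized one. Second, the neutral modes propagate like sound, so that one cannot expect bounded propagators in $L^1$ or $L^\infty$. We work with the linearization about the random solution itself, in $L^2$-based norms. Its fluctuations are controlled by Gaussian concentration. Its mean solves an equation with memory, whose kernel we show to decay like $\sigma^2t^{-2}$. The accumulated effect of the memory up to time $T$ is then $\sigma^2\log T$, which remains small on just the required time scale.

Several tools are borrowed. The phase modulation is a discrete-time version of that in \cite{JZ1,JNRZ}, and the use of polar frequency coordinates follows \cite{OZ,RW}. The pairing of Gaussian and matrix concentration with a closed equation for the mean comes from work of Black, Drogin and Hern\'andez on the Anderson model \cite{BDH,He}. The sensitivity estimates are in the spirit of Gloria, Neukamm and Otto \cite{GNO}, and the memory equation is that of Mori and Zwanzig \cite{Zw}.

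\section{Preliminaries}

Let $d\ge3$ and $\T=(\R/N\Z)^d$, with $N\ge1$ an integer. We study
\begin{equation}\label{spde}
du+\Big(\sum_jf^j(u)_{x_j}+g(u)\Big)dt=\sum_{j,k}\big(B^{jk}(u)u_{x_k}\big)_{x_j}dt+\sigma D(q*d\mathcal W),\qquad u\in\R^n,\ x\in\T .
\end{equation}
The first $\nu$ components of $g$ vanish, where $1\le\nu\le n$. Viscous conservation laws are the case $\nu=n$. For $F_1,\dots,F_d\in\R^\nu$ and $F_0\in\R^{n-\nu}$ we set
\[
D(F_1,\dots,F_d,F_0)=\Big(\sum_j\partial_jF_j,\ F_0\Big).
\]
The process $\mathcal W$ is a vector of independent cylindrical Wiener processes on $L^2(\T)$, and $q\in C_c^\infty(\R^d)$ is matrix valued. Functions on $\T$ are identified with periodic functions on $\R^d$. The integrals of the first $\nu$ components of $u$, called the \emph{masses}, are conserved.

Passing to a moving frame does not change the law of the noise. After this and a linear change of coordinates, a periodic traveling wave becomes a steady solution $\bu$ of the equation with $\sigma=0$, with period lattice containing $\Z^d$. We assume:

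\medskip
(H0) $f^j$, $g$ and $B^{jk}$ are smooth.

(H1) $\Rp\spec\big(\sum\xi_j\xi_kB^{jk}(u)\big)\ge\theta|\xi|^2$, $\theta>0$, for $\xi\in\R^d$ and $u$ near the range of $\bu$.

(H2) $\bu$ is smooth and $\Z^d$-periodic. For some $0\le\rho\le d$ it depends only on $x_1,\dots,x_\rho$, and $\partial_1\bu,\dots,\partial_\rho\bu$ are linearly independent.
\medskip

\noindent Thus $\rho=1$ for planar waves, $\rho\ge2$ for multiply periodic waves, and $\rho=0$ for constant states.

The function $u-\sigma D(q*\mathcal W)$ solves, path by path, a parabolic system with H\"older coefficients. This gives a unique maximal classical solution of \eqref{spde}. The \emph{lifetime} $\tau_\delta$ is the first time at which this solution ceases to exist or
\[
\inf_{y\in\R^d}\|u(t)-\bu(\cdot-y)\|_{C^2(\T)}\ge\delta .
\]

We write $\jb t=1+|t|$. Constants $c,C,\theta>0$, and those implicit in $\lesssim$, may change from line to line but never depend on $N$ or $\sigma$. Unmarked norms are $L^2$ norms or operator norms. For $i\in\Z_N^d$, let $1_i$ be the indicator of the cell $i+[0,1)^d$, and let $|i|$ be the distance from $i$ to $0$. For functions $v$ and operators $A$ put $A^{ij}=1_iA1_j$ and
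\[
|v|_\uu=\max_i\|1_iv\|,\qquad \|A\|_\rc=\max_j\|A1_j\|_\HS,\qquad \|A\|_\rr=\|A^*\|_\rc,\qquad \|A\|_\sharp=\max\{\|A\|_\rc,\|A\|_\rr\},
\]
where HS denotes the Hilbert--Schmidt norm. Note that $\|AB\|_\rc\le\|A\|\|B\|_\rc$ and $\|AB\|_\rr\le\|A\|_\rr\|B\|$.

\section{Bloch decomposition and the spectral stability conditions}

An operator $A$ is called \emph{periodic} if it commutes with translations by $\Z^d$. Its Bloch symbol $A(\xi)=\sum_je^{-\I\xi\cdot j}A^{j0}$ acts on $H=L^2([0,1)^d)$. With $\xi$ ranging over $\frac{2\pi}N\Z^d\cap(-\pi,\pi]^d$, Parseval's identity gives
\begin{equation}\label{pars}
\|A\|=\max_\xi\|A(\xi)\|,\qquad \|A\|_\rc^2=\|A\|_\rr^2=N^{-d}\sum_\xi\|A(\xi)\|_\HS^2 .
\end{equation}

Let $L$ be the linearization about $\bu$ of the equation with $\sigma=0$, and let $L_\xi=e^{-\I\xi\cdot x}Le^{\I\xi\cdot x}$ act on $\Z^d$-periodic functions. We impose the usual conditions of diffusive spectral stability \cite{S,OZ,JZ1,JNRZ}:

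\medskip
(D1) $\spec L_0\subset\{\Rp\lambda<0\}\cup\{0\}$.

(D2) $\Rp\spec L_\xi\le-\theta|\xi|^2$ for all $\xi\in[-\pi,\pi]^d$.

(D3) The eigenvalue $0$ of $L_0$ has algebraic multiplicity $\nu+\rho$.
\medskip

\noindent Jordan blocks are allowed. For $|\omega|=1$ and small $r$, the eigenvalues of $L_{r\omega}$ near zero satisfy
\[
\lambda_j(r\omega)=-\I r\alpha_j(\omega)+o(r),\qquad j=1,\dots,\nu+\rho ,
\]
as is also seen in the proof of Lemma \ref{l:robust}. The $\alpha_j$ are the characteristic speeds of the Whitham modulation system \cite{Se,OZ2}. As in \cite{OZ}, we assume strict hyperbolicity:

\medskip
(H3) For every unit vector $\omega$, the numbers $\alpha_j(\omega)$ are distinct.
\medskip

\noindent All seven hypotheses are in force from now on.

\begin{example}\label{ex}
Consider the following model of a complex order parameter $A$ coupled to a conserved density $m$:
\[
m_t=\Delta m+\Div\Ip(\bar A\nabla A),\qquad A_t=\Delta A+(1-|A|^2)A+\I mA .
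\]
Its diffusion matrices are triangular, so (H1) holds. It has the waves $m=0$, $A=Re^{\I kx_1}$, with $R^2=1-k^2$. Let $0<k^2<1/5$. After factoring $e^{\I kx_1}$ out of $A$, the linearized equations have constant coefficients. With $\mu=\lambda+|\xi|^2$, their dispersion relation is
\[
(\mu^2+R^2|\xi|^2)(\mu+2R^2)=4k^2\xi_1^2(\mu+R^2).
\]
There is no positive root, since $4k^2<R^2$. For a nonreal root with $\Rp\mu>0$, divide by $\mu+2R^2$ and take imaginary parts to obtain
\[
\Rp\mu=2k^2R^2\xi_1^2\,|\mu+2R^2|^{-2}\le|\xi|^2/8 .
\]
Hence $\Rp\lambda\le-\frac78|\xi|^2$. At $\xi=0$ the roots are $0,0,-2R^2$, and the speeds are $\pm(R^2-2k^2\omega_1^2)^{1/2}$. After rescaling $x_1$, all hypotheses hold with $\nu=\rho=1$, in every dimension.
\end{example}

\section{Phase modulation}

We reduce \eqref{spde} to a recursion in which the phase appears only through its gradient.

Let $\chi$ be a mollification of the indicator of the unit cell. Then $\sum_i\chi(\cdot-i)=1$, and $\partial_j\chi=\chi^j(\cdot+e_j)-\chi^j$ for some $\chi^j\in C_c^\infty$. To a lattice phase $\phi:\Z_N^d\to\R^\rho\subset\R^d$ we associate
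\[
\psi=\sum_i\phi_i\chi(\cdot-i),\qquad\Psi=\mathrm{id}+\psi,\qquad\cJ=\det\nabla\Psi,\qquad E\phi=\sum_{j\le\rho}\partial_j(\bu\psi_j).
\]
Let $\kappa=\partial^+\phi=(\phi_{i+e_j}-\phi_i)_j$ be the lattice gradient, viewed as a function constant on cells. Then $\nabla\psi$ is a linear function of $\kappa$ with finite range. The modulated perturbation and the \emph{state} are
\[
w=\cJ\,u\circ\Psi-\bu,\qquad U=(\Lambda w,\kappa),\qquad\Lambda=(1-\Delta)^{d+3}.
\]
Let $\cX\subset L^2$ be the closed subspace in which the first entry has zero masses and the second is a lattice gradient. Let $\Pi$ be the orthogonal projection onto $\cX$. For $U\in\cX$, let $\bar\phi$ be the average of $\phi$, and set $\osc U=\max_i|\phi_i-\bar\phi|$. Since $N^{-d}\sum_{\xi\ne0}|\xi|^{-2}\le C$ for $d\ge3$,
\begin{equation}\label{osc}
\osc U\lesssim\|U\|.
\end{equation}

During one unit of time we move the phase linearly from $\phi$ to $\phi+\vartheta$, where
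\begin{equation}\label{update}
\vartheta=-\gamma\big(E^*w+(\partial^+)^*\kappa\big)
\end{equation}
is computed at the beginning of the step. The symbol of $E^*E+(\partial^+)^*\partial^+$ is positive definite for all $\xi$; at $\xi=0$ this is (H2). We fix $\gamma>0$ so small that the symbol of $\gamma(E^*E+(\partial^+)^*\partial^+)$ has spectrum in $[c,1]$.

Let $\fE$ be the space of paths in $W^{1/3,12}([0,1];H^{-d}(\R^d))$ that start from zero and are supported in the closed unit cell. It embeds in $C^{1/4}([0,1];H^{-d})$, and the twelfth power of its Slobodeckij norm is a continuous polynomial. The restriction of $\mathcal W$ to one cell and one unit of time defines a centered Gaussian measure on $\fE$, which we call \emph{standard}.

\begin{lemma}\label{l:rec}
There are $\delta_1>0$, real periodic operators $S$ and $\cD=(\Lambda^{-1}D,0)$, and a smooth map $\cN:L^2\times\fE^{\Z_N^d}\to L^2$ commuting with lattice translations, with the following properties.

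\smallskip
{\rm(a)} $S$ and $\cD$ are periodizations of fixed operators on $\R^d$, and $\|S^{ij}\|_\HS+\|\cD^{ij}\|_\HS\lesssim e^{-c|i-j|}$. Moreover $S\cX\subset\cX$, and the range of $\cD$ lies in $\cX$. In the variables $V=w-E\phi$ and $\phi$, the action of $S$ on $\cX$ is
\begin{equation}\label{tri}
V\mapsto e^LV,\qquad\phi\mapsto\big(I-\gamma(E^*E+(\partial^+)^*\partial^+)\big)\phi-\gamma E^*V .
\end{equation}

{\rm(b)} Put $a=\partial_U\cN$ and $b=\partial_\eta\cN$. Then $\cN(0,0)=0$ and $a(0,0)=0$. At every point, with a dot denoting the derivative in a direction $(v,h)$,
\begin{equation}\label{local}
\|a^{ij}\|_\HS+\|b^{ij}\|\lesssim e^{-c|i-j|},\qquad
\|\dot a^{ij}\|_\HS+\|\dot b^{ij}\|\lesssim\sum_le^{-c|i-j|-c|i-l|}\big(\|1_lv\|+\|h_l\|_\fE\big).
\end{equation}

{\rm(c)} Suppose $u(0)-\bu\in H^{2d+6}(\T)$ has zero masses. There are independent standard variables $W_{t,i}$, $t=0,1,\dots$, with the following property. Put $\eta=\sigma W$ and $U_0=(\Lambda(u(0)-\bu),0)$, and define
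\begin{equation}\label{rec}
U_{t+1}=SU_t+\cD\cN(U_t,\eta_t).
\end{equation}
If $|U_r|_\uu\le\delta_1$ and $\|\eta_{r,i}\|_\fE\le\delta_1$ for all $r\le t$ and all $i$, then $u$ exists on $[0,t+1]$, and $U_r$ is its state at time $r$ for $r\le t+1$. Furthermore, for $t\le t'\le t+1$,
\begin{equation}\label{back}
\inf_y\|u(t')-\bu(\cdot-y)\|_{C^2}\lesssim|U_t|_\uu+\osc U_t+\max_i\|\eta_{t,i}\|_\fE .
\end{equation}
\end{lemma}

\begin{proof}
\emph{The moving frame.} Consider one step, and shift its time interval to $[0,1]$. Put
\[
\Xi(t)=\sigma D\big(q*(\mathcal W(t)-\mathcal W(0))\big),\qquad z=\cJ(u-\Xi)\circ\Psi .
\]
We use the Piola identities
\[
\cJ(\Div F)\circ\Psi=\Div\big(\adj(\nabla\Psi)F\circ\Psi\big),\qquad
\partial_t(\cJ\,v\circ\Psi)=\cJ\,v_t\circ\Psi+\Div\big(\adj(\nabla\Psi)\psi_t\,v\circ\Psi\big).
\]
They give $\cJ\,\Xi\circ\Psi=DZ$, with $Z$ defined below, and a quasilinear parabolic system
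\begin{equation}\label{zeq}
z_t=D\mathcal H,\qquad z(0)=\bu+w .
\end{equation}
Here $\mathcal H$ is a smooth function of $z$, $DZ$, $\nabla\psi$, $\psi_t$ and their spatial derivatives of order at most two. The function $Z$ is
\[
Z(x,t)=\sigma\mathcal M(\nabla\psi(x,t))\int q\big(\Psi(x,t)-\Psi(y,0)\big)\cJ(y,0)^{1/2}\,\mathcal W'(dy,t),
\]
where $\mathcal M$ acts as $\adj\nabla\Psi$ on the flux components and as $\cJ$ on the others. The process $\mathcal W'$ is the image of $\mathcal W(t)-\mathcal W(0)$ under the unitary map $v\mapsto\cJ(\cdot,0)^{1/2}v\circ\Psi(\cdot,0)$. This map is determined by the past, so $\mathcal W'$ is a cylindrical Wiener process independent of the past. Its restrictions to cells are the variables $W_{t,i}$. Once the smallness condition in (c) has failed, we use the identity map instead. Finally,
\[
\Psi(x,t)-\Psi(y,0)=x-y+t\psi_t(x)+\int_0^1\nabla\psi(y+s(x-y),0)(x-y)\,ds .
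\]
So $\phi$ enters only through $\kappa$ and $\vartheta$. We use the same formulas for all small $(w,\kappa,\eta)$, whether or not $\kappa$ is a gradient.

\emph{The time-one map.} We work on $\R^d$, so that constants do not depend on $N$. By Schauder theory for Petrovskii-parabolic systems \cite[Ch.~VII]{LSU}, $z\mapsto(z_t-Lz,z(0))$ is an isomorphism from $C^{5/2,5/4}$ onto $C^{1/2,1/4}\times C^{5/2}$. The implicit function theorem solves \eqref{zeq} for $(w,\kappa,\eta)$ in a small ball of $C^3\times\ell^\infty\times\ell^\infty(\fE)$. The solution depends smoothly on these data, with bounded derivatives. The coefficients $Z$, $\nabla\psi$, $\psi_t$ are smooth in $x$. Differentiating in $x$ and applying interior estimates in time, we find that
\[
w^+=z(1)+DZ(1)-\bu
\]
is also a smooth function of the data, with bounded derivatives, with values in $C^m$ for every $m$. By \eqref{zeq}, $w^+-w=D\mathcal F$, where $\mathcal F=\int_0^1(\mathcal H-\mathcal H_0)\,dt+Z(1)$ and $\mathcal H_0$ is the value of $\mathcal H$ for zero data.

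The difference of two solutions of \eqref{zeq} solves a linear system with coefficients close to those of $L$. Conjugation by a smooth weight comparable to $e^{-c|x-x_0|}$ changes only its lower-order terms. Hence changing the data at distance at least $\ell$ from $x_0$ changes $w^+$ and $\mathcal F$ near $x_0$ by $O(e^{-c\ell})$. By interpolation, the same holds for each spatial derivative of $w^+$. Undoing the change of variables produces the solution of \eqref{spde} and gives \eqref{back}.

\emph{Linear part and remainder.} Let $S$ be the derivative at the origin of $(w,\kappa)\mapsto(w^+,\kappa+\partial^+\vartheta)$ at $\eta=0$, written in the variable $U$. It extends to all of $L^2$ by first averaging the second entry over cells. To first order, $w=u-\bu+E\phi$, which gives \eqref{tri}.

The update of $\kappa$ is exactly linear. The remainder in $w^+$ is $D\mathcal F_1$, where $\mathcal F_1$ is $\mathcal F$ minus its linear part in $(w,\kappa)$. The function $D\mathcal F_1$ is smooth in $x$. Replace the flux part $F$ of $\mathcal F_1$ by
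\[
(1-\Delta)^{-m}F-\nabla\sum_{l=1}^m(1-\Delta)^{-l}\Div F,\qquad m=2d+7,
\]
which has the same divergence. We obtain $\mathcal F_2\in C^{4d+12}$ with $D\mathcal F_2=D\mathcal F_1$.

Now cut off the data smoothly, cell by cell, according to the sizes of $\|\chi(\cdot-i)w\|^2_{H^{d+3}}$, $|\kappa_i|^2$ and $\|\eta_i\|_\fE^{12}$. Let $\cN$ be $\Lambda^2\mathcal F_2$ evaluated at the truncated data. This gives \eqref{rec} and (c).

The kernel of $\Lambda^{-1}$ is $C^{d+3}$, with exponentially decaying derivatives. So $\cN$ maps $L^1_{\rm uloc}\times\ell^\infty(\fE)$ smoothly into $L^\infty$, with bounded derivatives. Changing its input in cell $l$ changes its output in cell $i$ by $O(e^{-c|i-l|})$. Interpolating this with the bound on third derivatives gives exponential decay of the first and second derivatives. A bounded operator from $L^1$ of a cell to $L^\infty$ of a cell has a bounded kernel, and is thus Hilbert--Schmidt. This proves \eqref{local}. The bounds in (a) follow in the same way.
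\end{proof}

\section{Linearized stability estimates}

\subsection{Periodic coefficients}

Let $\cX_\xi\subset H$ be the Bloch fiber of $\cX$. For $\xi\ne0$ it is defined by $\kappa=\phi\otimes(e^{\I\xi_j}-1)_j$ with $\phi\in\mathbb C^\rho$. The fiber $\cX_0$ is defined by $\kappa=0$ and zero masses. For a real operator $K$ on $H$, acting cell by cell, put $S_K=S+\cD K$. The next lemma is the only place where (H3) is used.

\begin{lemma}\label{l:robust}
If $\|K\|$ is small enough, then $S_K(\xi)$, restricted to $\cX_\xi$, commutes with a projection $P=P(\xi)$ of rank at most $\nu+\rho$, with $P(0)=0$, such that
\begin{equation}\label{robust}
\|S_K^tP\|\lesssim e^{-\theta|\xi|^2t},\qquad\|S_K^t(I-P)\|\lesssim e^{-\theta t},\qquad\|(S_K-I)P\|+\|P\cD\|\lesssim|\xi| .
\end{equation}
For small $\xi=r\omega\neq0$, the eigenvalues on the range of $P$ are $\exp(-\I r\alpha_j^K(\omega)+O(r^2))$, where the $\alpha_j^K=\alpha_j+O(\|K\|)$ are real.
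\end{lemma}

\begin{proof}
Let $\xi\ne0$. By \eqref{tri} and (D2), $S(\xi)$ has spectral radius less than one on $\cX_\xi$, and its eigenvalues near $1$ are the $e^{\lambda_j(\xi)}$.

On $\cX_0$, the operator $S(0)$ acts on $w$ as $e^{L_0}-\gamma E_0E_0^*$, where $E_0\phi=\sum\phi_j\partial_j\bu$. It is a strict contraction on the range of $E_0$, and it induces $e^{L_0}$ on the quotient. Since $L_0$ annihilates the $\nu$ masses, (D3) says that the range of $E_0$ is the whole generalized kernel of $L_0$ among functions of zero masses. By (D1), the spectral radius on $\cX_0$ is less than one. By compactness and perturbation theory \cite{K}, \eqref{robust} holds with $P=0$ at $\xi=0$ and away from any fixed neighborhood of $0$.

Near zero, write $\xi=r\omega$ and $\kappa=\varphi\otimes(e^{\I\xi_j}-1)_j/(\I r)$. In the coordinates $(\Lambda w,\varphi)$, the operator $S_K$ becomes a family $\mathcal S(r,\omega,K)$ that is analytic in $r$ through $0$. Complex conjugation replaces $r$ by $-r$. At $r=0$ this operator preserves the masses and $\varphi$, and on their common kernel $\cX_0$ it has spectral radius less than one. Thus $1$ is a semisimple eigenvalue of multiplicity $\nu+\rho$. Its spectral projection annihilates $\cX_0$, which contains the range of $\cD(0)$. Continuing this projection defines $P$ and gives the last two bounds in \eqref{robust}.

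On the range of $P$ we have $\mathcal S=I+r\mathcal A(r,\omega,K)$, with $\mathcal A$ smooth. The eigenvalues of $\mathcal A(0,\omega,0)$ are the $-\I\alpha_j(\omega)$. They are distinct by (H3), and imaginary because (D2) holds for both signs of $r$. So $\mathcal A$ is smoothly diagonalizable for small $r$ and $K$. The conjugation symmetry makes the spectrum of $\mathcal A(0,\omega,K)$ invariant under $z\mapsto-\bar z$, and its simple eigenvalues therefore stay imaginary. The logarithm of the modulus of each eigenvalue of $\mathcal S$ on the range of $P$ is thus $r^2\beta_j(\omega,K)+O(r^3)$, with $\beta_j$ continuous. By (D2), $\beta_j(\omega,0)\le-\theta$. The first bound follows.
\end{proof}

Set $\cD_0=S\Pi$ and $\cD_1=\cD$. By \eqref{pars}, \eqref{robust} and $d\ge3$, there is $C_0$, uniform for small $K$, such that for $k=0,1$
\begin{equation}\label{free}
\|S_K^\tau\cD_k\|\le C_0\jb\tau^{-\frac k2},\qquad\|S_K^\tau\cD_k\|_\sharp\le C_0\jb\tau^{-\frac34-\frac k2},\qquad\sum_{\tau\ge0}\|(S_K^\tau\cD)(\xi)\|^2\le C_0^2 .
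\end{equation}

\subsection{Random coefficients}

We now extend \eqref{free} to the linearization about the random solution. Let $\eps_0$ be small, and fix $\eps$, an even integer $T$, and $p$ with
\begin{equation}\label{param}
\sigma^{1/4}\le\eps\le\eps_0,\qquad\eps^4\sigma^{-2}\le\log T\le2\eps^4\sigma^{-2},\qquad N^{4d}\le T,\qquad p=100\log T .
\end{equation}
Then $\sigma\sqrt p\lesssim\eps^2$ and $T^{-1}\le\sigma^2$. Implicit constants do not depend on $\eps$. An event is \emph{overwhelming} if its complement has probability $O(T^{-50})$.

In this section the noise is taken periodic in time: $W=(W_{t,i})$ consists of independent standard variables indexed by $\Z_{T+1}\times\Z_N^d$. For directions $h$ put $|h|_*^2=\sum_{t,i}\|h_{t,i}\|_\fE^2$. This norm is bounded by a constant times the Cameron--Martin norm.

For $s\le t\le s+T$, let $U^s_t$ solve \eqref{rec} with $U_s^s=0$, and put $U^s_t=0$ for $t<s$. A \emph{history} is one of the following sequences of coefficients:
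\[
a_r=a(U^{s_0}_r,\eta_r),\ \ s_0\le r<s_0+T\quad\text{(transient)},\qquad
a_r^\st=a(U_r^{r-T},\eta_r),\ \ r\in\Z\quad\text{(stationary)}.
\]
For a transient history, $b_r$ is defined in the same way. Given a history, let $A_r=S+\cD a_r$. For times $s\le t=s+\tau$ with $\tau\le T$, lying in $[s_0,s_0+T]$ in the transient case, define
\[
\Gamma_k(t,s)=A_{t-1}\cdots A_s\cD_k,\qquad\Theta(t,s)(v_r)_{s\le r\le t}=\sum_{r=s}^t\Gamma_1(t,r)v_r .
\]
Here $\Theta$ acts from $\ell^2(L^2)$ to $L^2$. Let $\tn\Gamma$ be the maximum, over all histories and all $s,t,k$, of
\[
\jb\tau^{\frac k2}\|\Gamma_k(t,s)\|,\qquad\jb\tau^{\frac34+\frac k2}\|\Gamma_k(t,s)\|_\sharp,\qquad\|\Theta(t,s)\| .
\]
For a constant $M$ to be chosen, set
\[
\fm(W)=\max\Big\{M^{-1}\tn\Gamma,\ \eps^{-1}\max_{s,t}|U^s_t|_\uu,\ \eps^{-1}\max_{t,i}\|\eta_{t,i}\|_\fE\Big\},\qquad\Omega=\{\fm\le4\}.
\]
The symbol $\E$ always denotes \emph{expectation conditional on $\Omega$}. The conditional law is invariant under translations in space and time, because $\fm$ is.

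\begin{proposition}\label{p:lin}
There are $M$ and $\eps_0$ such that, under \eqref{param},
\[
\Prob(\fm\le1)\ge3/4,\qquad\Prob(\fm\ge3)\le T^{-1000},\qquad\E\big(\|1_iU_t^s\|+|\phi_i-\bar\phi|\big)\lesssim\sigma,
\]
where $\phi$ is the phase of $U^s_t$. There is a deterministic real $K_e$ with $\|K_e\|\lesssim\eps$ such that, on an overwhelming event,
\begin{align}
|U^s_t-U^{s'}_t|_\uu&\lesssim\eps^2\jb{t-s'}^{-3/4}\qquad(s\le s'\le t\le s+T),\label{forget}\\
\|\Theta(t,s)-\Theta_e(t,s)\|&\lesssim\eps\qquad\text{for all histories and all }s,t.\label{thetae}
\end{align}
Here $\Theta_e$ is the operator $\Theta$ formed with $A_r=S_e:=S+\cD K_e$.
\end{proposition}

The proof takes the rest of this section. It is a continuity argument in the strength of the noise, so we let $\eta=\sigma'W$ with $0\le\sigma'\le\sigma$. Until the last step we assume that
\begin{equation}\label{boot}
\Prob(\fm\le2)\ge1/2 .
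\end{equation}
Implicit constants may now depend on $M$, and $\eps_0$ is small in terms of $M$. We use repeatedly that, for $0\le\lambda\le5/4$ and $k=0,1$,
\begin{equation}\label{conv}
\sum_{r=s}^t\jb{t-r}^{-\frac54}\jb{r-s}^{-\lambda}\lesssim\jb\tau^{-\lambda},\qquad
\sum_{r=s}^t\jb{t-r}^{-\frac12}\jb{r-s}^{-\frac34-\frac k2}\lesssim\jb\tau^{-\frac k2}.
\end{equation}

\subsection{Concentration bounds}

Let $\fK$ be the Hilbert space of operators with $\|A\|_\fK^2=\sum_{i,j}e^{c|i-j|}\|A^{ij}\|_\HS^2$, where $c$ is as in \eqref{local}. The Cauchy--Schwarz inequality gives
\begin{equation}\label{KK}
\|BA\|\lesssim\|B\|_\rc\|A\|_\fK,\qquad\|AB\|\lesssim\|A\|_\fK\|B\|_\rr .
\end{equation}
Let a dot denote the derivative with respect to $W$ in a direction $h$. Then
\begin{equation}\label{dots}
\dot U^s_t=\sigma'\sum_{s\le r<t}\Gamma_1(t,r+1)b_rh_r,\qquad
\dot\Gamma_k(t,s)=\sum_{s\le r<t}\Gamma_1(t,r+1)\dot a_r\Gamma_k(r,s),
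\end{equation}
and the second formula also holds with $\Theta$ in place of $\Gamma_k$. Where $\fm\le5$, the bound on $\Theta$ and \eqref{local} give, for every history,
\begin{equation}\label{lip}
\|\dot U^s_t\|+\|\dot a_r\|_\fK\lesssim\sigma|h|_* .
\end{equation}
By \eqref{conv} and \eqref{KK}, also $\tn{\dot\Gamma}\lesssim\sigma|h|_*$. Therefore
\begin{equation}\label{mlip}
\min\{\fm,5\}\text{ is Lipschitz for }|\cdot|_*\text{ with constant }O(\sigma/\eps).
\end{equation}

Borell's inequality \cite[\S4.3]{Bo} states that the Cameron--Martin $R$-neighborhood of a set of Gaussian measure at least $1/2$ has measure at least $1-e^{-R^2/2}$. With \eqref{boot} and \eqref{mlip}, it yields
\begin{equation}\label{rare}
\Prob(\fm\ge3)\le e^{-c\eps^2/\sigma^2}\le T^{-1000}.
\end{equation}

From now on the direction $h$ is an independent copy $\zeta$ of $W$, and $\Ez$ is the expectation in $\zeta$ alone. The next lemma is a localized form of the Maurey--Pisier inequality \cite{P1}.

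\begin{lemma}\label{l:conc}
Let $F(W)$ be a $C^1$ function with values in a separable Banach space, and suppose $\|F\|\le T^{10}$ on $\Omega$.

{\rm(i)} $(\E\|F-\E F\|^2)^{1/2}\lesssim(\E\,\Ez\|\dot F\|^2)^{1/2}+T^{-10}$.

{\rm(ii)} If $(\Ez\|\dot F\|^p)^{1/p}\le\lambda(1+\|F\|)$ on $\Omega$, with $\lambda\le1$, then on an overwhelming event
\[
\|F-\E F\|\lesssim\lambda(1+\|F\|)+T^{-10}.
\]
\end{lemma}

\begin{proof}
Let $W'$ be an independent copy of $W$, and let $W_y=W\cos y+W'\sin y$ for $0\le y\le\pi/2$. For each $y$, the pair $(W_y,\partial_yW_y)$ has the law of $(W,\zeta)$. By \eqref{mlip}, the path can leave $\Omega$ only if $\fm(W)\ge3$ or
\[
\int_0^{\pi/2}|\partial_yW_y|_*\,1_{\{\fm(W_y)\ge3\}}\,dy\ge1 .
\]
Since $\Ez|\zeta|_*\lesssim T$, this has probability $O(T^{-999})$. Otherwise $F(W')-F(W)$ is the integral of the derivative of $F$ along a path in $\Omega$. Jensen's and Minkowski's inequalities give (i).

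For (ii), the variable
\[
J=\int_0^{\pi/2}1_\Omega(W_y)\frac{\|\partial_yF(W_y)\|}{1+\|F(W_y)\|}\,dy
\]
has $L^p$ norm at most $\pi\lambda/2$. So $J\le5\lambda$ except with probability $e^{-p}=T^{-100}$. By Gronwall's inequality, $\|F(W')-F(W)\|\lesssim\lambda(1+\|F(W)\|)$ except with probability $O(T^{-100})$. For $W$ in an overwhelming set, the exceptional $W'$ then have probability at most $T^{-50}$. Average over $W'\in\Omega$.
\end{proof}

To apply (ii) we use three facts. A centered Gaussian vector in a Hilbert space has $L^p$ norm at most $C\sqrt p$ times its $L^2$ norm. Taking the maximum of $O(T^5)$ variables costs only a constant factor in $L^p$. Finally, a centered Gaussian Hilbert--Schmidt operator $X$ satisfies the noncommutative Khintchine inequality \cite{LP}, \cite[\S9.8]{P2}: in the Schatten class $S_p$, $p\ge2$,
\[
(\Ez\|X\|_{S_p}^p)^{1/p}\le C\sqrt p\,\max\big\{\|(\Ez X^*X)^{1/2}\|_{S_p},\ \|(\Ez XX^*)^{1/2}\|_{S_p}\big\}.
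\]
In particular, suppose that $\Ez\|Xv\|^2\le\lambda^2$ and $\Ez\|X^*v\|^2\le\lambda^2$ for all unit vectors $v$, and that $\Ez\|X\|_\HS^2\lesssim T^4\lambda^2$. Then $(\Ez\|X\|^p)^{1/p}\lesssim\sqrt p\,\lambda$.

\begin{lemma}\label{l:fluct}
On $\Omega$, for operators $B$ and functions $v$ that do not depend on $\zeta$,
\begin{equation}\label{gauss}
\Ez\|B\dot a_rv\|^2+\Ez\|B\dot a_r^*v\|^2\lesssim\sigma^2\min\big\{\|B\|_\rc^2\|v\|^2,\ \|B\|_\HS^2|v|_\uu^2\big\}.
\end{equation}
Moreover, $\tn{\Gamma-\E\Gamma}\lesssim\eps^2$ on an overwhelming event.
\end{lemma}

\begin{proof}
By \eqref{lip}, $\dot a_r$ and $\dot a_r^*$ are Gaussian vectors in $\fK$ with covariance operators of norm $O(\sigma^2)$. The map $A\mapsto BAv$ on $\fK$ has squared Hilbert--Schmidt norm
\[
\sum_{i,j}e^{-c|i-j|}\|B1_i\|_\HS^2\|1_jv\|^2 .
\]
This proves \eqref{gauss}.

Let $X=\dot\Gamma_k(t,s)$. Apply \eqref{gauss} to each term of \eqref{dots} and sum with \eqref{conv}. For each cell $j$ and each unit vector $v$, we obtain
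\begin{align*}
(\Ez\|X1_j\|_\HS^2+\Ez\|1_jX\|_\HS^2)^{1/2}&\lesssim\sigma\sum_r\jb{t-r}^{-\frac54}\jb{r-s}^{-\frac34-\frac k2}\lesssim\sigma\jb\tau^{-\frac34-\frac k2},\\
(\Ez\|Xv\|^2)^{1/2}&\lesssim\sigma\sum_r\jb{t-r}^{-\frac54}\jb{r-s}^{-\frac k2}\lesssim\sigma\jb\tau^{-\frac k2},\\
(\Ez\|X^*v\|^2)^{1/2}&\lesssim\sigma\sum_r\jb{r-s}^{-\frac34-\frac k2}\|\Gamma_1(t,r+1)^*v\|\lesssim\sigma\jb\tau^{-\frac k2}.
\end{align*}
The argument of the second line also gives $\Ez\|\dot\Theta v\|^2\lesssim\sigma^2$. For the adjoint, square the first inequality of the third line with $k=1$, and sum over the initial time. Young's inequality gives
\[
\Ez\|\dot\Theta(t,s)^*v\|^2\lesssim\sigma^2\sum_r\|\Gamma_1(t,r+1)^*v\|^2\le\sigma^2\|\Theta(t,s)\|^2\lesssim\sigma^2 .
\]
By the first line, the squared Hilbert--Schmidt norms of $X$ and $\dot\Theta$ have expectation $O(\sigma^2T^2)$. The three facts above now give $(\Ez\tn{\dot\Gamma}^p)^{1/p}\lesssim\sigma\sqrt p\lesssim\eps^2$. Apply Lemma \ref{l:conc}(ii).
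\end{proof}

\begin{lemma}\label{l:sol}
The bound \eqref{forget} holds on an overwhelming event, and on this event $|U^s_t|_\uu\lesssim\eps^2$. Also $\E(\|1_iU^s_t\|+|\phi_i-\bar\phi|)\lesssim\sigma$.
\end{lemma}

\begin{proof}
For $s',t\in[s,s+T]$, let $V_t=U^s_t-U_t^{s'}$ and $\varpi_t=\jb{(t-s')_+}^{-3/4}$. Let $F$ be the collection of all $V_t/\varpi_t$, with norm $\max_{s,s',t}|V_t|_\uu/\varpi_t$. Denote the coefficients of the history starting at $s'$ by $a_r'$ and $b_r'$. Then
\[
\dot V_t=\sigma'\!\!\sum_{s\le r<\min(s',t)}\!\!\Gamma_1(t,r+1)b_r\zeta_r+\sum_{s'\le r<t}\Gamma_1(t,r+1)\big[(a_r-a'_r)\dot U^{s'}_r+\sigma'(b_r-b'_r)\zeta_r\big].
\]
The terms of the first sum are independent in $\zeta$. In the second sum, $\|a_r-a_r'\|+\|b_r-b_r'\|\lesssim|V_r|_\uu$ by \eqref{local}, and $\dot U_r^{s'}$ has covariance $O(\sigma^2)$ by \eqref{lip}. Using the bound on $\|\Gamma_1\|_\rr$, we get on $\Omega$
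\begin{equation}\label{Vdot}
(\Ez\|1_i\dot V_t\|^2)^{1/2}\lesssim\sigma\varpi_t+\sigma\sum_{s'\le r<t}\jb{t-r}^{-5/4}|V_r|_\uu\lesssim\sigma\varpi_t(1+\|F\|).
\end{equation}

The mean $\E V_t$ is a $\Z^d$-periodic element of $\cX$, and $S$ decays exponentially on such elements by Lemma \ref{l:robust}. Between the two solutions, $\|a^{ij}\|\lesssim\eps e^{-c|i-j|}$ on $\Omega$. Averaging \eqref{rec} thus gives
\begin{equation}\label{Vmean}
|\E V_t|_\uu\lesssim\sum_{s\le r<t}e^{-\theta(t-r)}\big(\eps\,\E\|1_0V_r\|+\sigma1_{\{r<s'\}}\big).
\end{equation}
Hence $\|\E F\|\lesssim\eps\E\|F\|+\sigma$. By \eqref{Vdot} and Lemma \ref{l:conc}(ii), $\|F\|\lesssim\eps^2+\eps\E\|F\|$ on an overwhelming event. Since $\|F\|\lesssim T$ on $\Omega$, taking expectations gives $\E\|F\|\lesssim\eps^2$. Thus $\|F\|\lesssim\eps^2$ on that event. This proves \eqref{forget}, and taking $s'=s+T$ bounds $U^s$ itself.

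For $s'=s+T$, Lemma \ref{l:conc}(i) and \eqref{Vdot} give $\E\|1_i(U^s_t-\E U^s_t)\|\lesssim\sigma$. Then \eqref{Vmean} gives $\E\|1_iU^s_t\|\lesssim\sigma$. By \eqref{osc}, $\phi_i-\bar\phi$ is a bounded linear function of $U\in\cX$, and it has mean zero by translation invariance. Its bound follows from \eqref{lip} and Lemma \ref{l:conc}(i).
\end{proof}

\subsection{Bounds on the mean}

In this subsection the history is the stationary one. Let $Q=I-\E$, and define
\[
R(s+1,s)=\cD Qa_s,\qquad R(t+1,s)=Q[A_tR(t,s)],\qquad K_0=\E a_s,\qquad K_{t-s}=\E[a_tR(t,s)].
\]
The operators $K_0,\dots,K_T$ are deterministic, real and periodic. Fix $k$, and let $m_\tau=\E\Gamma_k(s+\tau,s)$. By induction on $t$, we have $Q\Gamma_k(t,s)=\sum_{s\le r<t}R(t,r)m_{r-s}$. Consequently
\begin{equation}\label{volt}
m_{t+1}=Sm_t+\cD\sum_{j=0}^tK_jm_{t-j},\qquad m_0=\cD_k .
\end{equation}

\begin{lemma}\label{l:mem}
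We have $\|K_0\|+\|K_1\|\lesssim\eps$, and $\|K_j\|\lesssim\sigma^2j^{-2}$ for $2\le j\le T$. Moreover,
\begin{equation}\label{Ksum}
\sum_{j\le T}\jb j\|K_j\|\lesssim\eps,\qquad\sum_{j\le T}\|K_j(\xi)-K_j(0)\|\lesssim\eps|\xi| .
\end{equation}
\end{lemma}

\begin{proof}
The bounds for $j=0,1$ hold because $\|a_r\|\lesssim\eps$ on $\Omega$. Let $j=t-s\ge2$, and assume inductively that $\|K_l\|\le1$ for $l<j$. Take deterministic $v,v'$ with $|v|_\uu,|v'|_\uu\le1$. For $s<r\le t$, define $R_r=R(r,s)v$ and
\[
Y_t=(Qa_t^*)v',\qquad Y_r=Q[A_r^*Y_{r+1}].
\]
These variables are centered, so $\E\jb{Y_r,R_r}$ does not depend on $r$. At $r=t$ it equals $\jb{v',K_jv}$. The same identity with $s$ replaced by $r$ shows that $\E[A_r^*Y_{r+1}]=K_{t-r}^*v'$. Solving the recursions, we find
\begin{align*}
R_r&=\Gamma_1(r,s+1)a_sv-\sum_{s\le l<r}\Gamma_1(r,l+1)K_{l-s}v,\\
\cD_k^*Y_r&=\Gamma_k(t,r)^*a_t^*v'-\sum_{r\le l\le t}\Gamma_k(l,r)^*K_{t-l}^*v' .
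\end{align*}
These are smooth functions of $W$, bounded by $T^2$ on $\Omega$. In differentiating the recursions the deterministic terms drop out, and we obtain
\begin{align*}
\dot R_r&=\Gamma_1(r,s+1)\dot a_sv+\sum_{s<l<r}\Gamma_1(r,l+1)\dot a_lR_l,\\
\cD_k^*\dot Y_r&=\Gamma_k(t,r)^*\dot a_t^*v'+\sum_{r\le l<t}\Gamma_k(l,r)^*\dot a_l^*\cD_1^*Y_{l+1}.
\end{align*}

Let $F$ be the collection of the variables
\[
\jb{r-s}^{\frac54}1_iR_r,\qquad\jb{t-r}^{\frac34+\frac k2}1_i\cD_k^*Y_r,
\]
over all $r,i,k$, with the maximum of the $L^2$ norms. By the second bound in \eqref{gauss} and by \eqref{conv}, the derivative of each member has $L^2(\zeta)$ norm $O(\sigma(1+\|F\|))$. Since $\E F=0$, Lemma \ref{l:conc}(ii) gives $\|F\|\lesssim\eps^2$ on an overwhelming event. Hence $\E\|F\|^2\lesssim1$. Lemma \ref{l:conc}(i) now shows that each member has root mean square $O(\sigma)$.

Choose $r=s+\lfloor j/2\rfloor$. Since $R_r\in\cX$, we have $A_rR_r=\cD_0R_r+\cD_1a_rR_r$. Therefore
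\[
|\jb{v',K_jv}|=\big|\E\jb{\cD_0^*Y_{r+1},R_r}+\E\jb{\cD_1^*Y_{r+1},a_rR_r}\big|\lesssim N^d\,\sigma j^{-3/4}\,\sigma j^{-5/4}.
\]
Taking for $v,v'$ Bloch waves of frequency $\xi$ gives $\|K_j(\xi)\|\lesssim\sigma^2j^{-2}$. This closes the induction. The first sum in \eqref{Ksum} is $O(\eps+\sigma^2\log T)=O(\eps)$.

For the second sum it suffices to prove
\begin{equation}\label{bern}
\|K_j(\xi)-K_j(0)\|\lesssim|\xi|\big(\jb j\|K_j\|+\eps e^{-j}\big).
\end{equation}
This is a Bernstein inequality. The definition of $K_j$ and the exponential localization of each factor give $\|K_j^{i0}\|\le\eps C^{j+1}e^{-c|i|}$. Put $\ell=C'\jb j$ with $C'$ large. If $\xi=0$ or $\ell|\xi|\ge1/10$, then \eqref{bern} is immediate. Otherwise $\ell<N/60$, because $|\xi|\ge2\pi/N$. Let $\varsigma$ be a smooth cutoff, equal to one on the unit ball and supported in the ball of radius two. In
\[
K_j(\xi)-K_j(0)=\sum_i(e^{-\I\xi\cdot i}-1)K_j^{i0},
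\]
the part weighted by $1-\varsigma(i/\ell)$ is $O(\eps|\xi|e^{-j})$. The function $\varsigma(i/\ell)(e^{-\I\xi\cdot i}-1)$ is smooth on the scale $\ell$, with amplitude $O(\ell|\xi|)$. By Poisson summation, its Fourier coefficients on $\Z_N^d$ have $\ell^1$ norm $O(\ell|\xi|)$. The remaining part is thus a combination of the symbols $K_j(\xi')$ with total weight $O(\ell|\xi|)$. This proves \eqref{bern}.
\end{proof}

Define $K_e=\sum_{j\le T}K_j(0)$. It is real and $\|K_e\|\lesssim\eps$, so Lemma \ref{l:robust} applies to $S_e=S+\cD K_e$.

\begin{lemma}\label{l:mean}
For the stationary history,
\[
\|\E\Gamma_k(t,s)-S_e^\tau\cD_k\|\lesssim\eps\jb\tau^{-k/2},\qquad\|\E\Theta(t,s)-\Theta_e(t,s)\|\lesssim\eps .
\]
\end{lemma}

\begin{proof}
Fix $\xi$ and work with symbols. Rewrite \eqref{volt} as $m_{t+1}=S_em_t+\cD\varrho_t$, where
\begin{multline*}
\varrho_t=\sum_{j\le t/2}\big[(K_j(\xi)-K_j(0))m_{t-j}+K_j(0)(m_{t-j}-m_t)\big]\\
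+\sum_{t/2<j\le t}K_j(\xi)m_{t-j}-\sum_{t/2<j\le T}K_j(0)m_t .
\end{multline*}
Introduce the weights
\[
\mu_t=\big(|\xi|(1+t|\xi|^2)^{-3/4}\big)^k,\qquad\beta_t=\big(|\xi|+\jb t^{-3/4}\big)\mu_t+\jb t^{-2}.
\]
They satisfy
\begin{equation}\label{weights}
\sum_{l<r}|\xi|e^{-\theta|\xi|^2(r-l)}\beta_l\lesssim\mu_r,\qquad\sum_{l<r}e^{-\theta(r-l)}\beta_l\lesssim\beta_r .
\end{equation}
The second bound is clear. For the first, use $e^{-\theta|\xi|^2(r-l)/2}\mu_l\lesssim\mu_r$, together with $|\xi|e^{-\theta|\xi|^2(r-l)/2}\lesssim(r-l)^{-1/2}$ and $|\xi|\jb l^{-2}\lesssim\jb l^{-5/4}\mu_l$.

Suppose that $\|\varrho_l\|\le\beta_l$ for $l<t$. By Duhamel's formula, \eqref{robust} and \eqref{weights},
\[
\|Pm_r\|\lesssim\mu_r,\quad\|(I-P)m_r\|\lesssim\beta_r\quad(r\le t),\qquad\|P(m_{r+1}-m_r)\|\lesssim\beta_r\quad(r<t).
\]
In particular $\|m_r\|\lesssim\mu_r+\jb r^{-2}$. For $j\le t/2$ it follows that $|\xi|\|m_{t-j}\|\lesssim\beta_t$ and $\|m_{t-j}-m_t\|\lesssim\jb j\beta_t$. By \eqref{Ksum}, the first sum in $\varrho_t$ is $O(\eps\beta_t)$. Since $\|K_j\|\lesssim\eps\jb j^{-2}$ and $\sum_{r\le t}\mu_r\lesssim\jb t\mu_t$, the other two sums are
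\[
O\big(\eps\jb t^{-1}\mu_t+\eps\jb t^{-2}\big)=O(\eps\beta_t).
\]
Thus $\|\varrho_t\|\le C\eps\beta_t\le\beta_t$, and by induction this holds for all $t<T$. Applying \eqref{weights} once more,
\[
\|m_t-S_e^t\cD_k\|\lesssim\eps\big(\mu_t+\jb t^{-2}\big).
\]
Now $\mu_t\lesssim\jb t^{-k/2}$, and $\sum_t\mu_t^2\lesssim1$ when $k=1$. Both claims follow by Parseval's identity.
\end{proof}

\subsection{Proof of Proposition \ref{p:lin}}

Consider a transient history starting at $s_0\le s$. By \eqref{forget} and \eqref{local}, on an overwhelming event $\|a_r-a_r^\st\|\lesssim\eps^2\jb{r-s}^{-3/4}$ for $r\ge s$. Insert this in the identity
\[
\Gamma_k(t,s)-\Gamma_k^\st(t,s)=\sum_{s\le r<t}\Gamma_1^\st(t,r+1)(a_r-a_r^\st)\Gamma_k(r,s)
\]
and in its analogue for $\Theta$, and use the second bound in \eqref{conv}. Together with Lemmas \ref{l:fluct} and \ref{l:mean}, this shows that on an overwhelming event, for all histories,
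\begin{equation}\label{close}
\|\Gamma_k(t,s)-S_e^\tau\cD_k\|\lesssim\eps\jb\tau^{-k/2},\qquad\|\Theta(t,s)-\Theta_e(t,s)\|\lesssim\eps .
\end{equation}
These norms are bounded on $\Omega$, so their expectations obey the same bounds.

It remains to improve the bound in $\|\cdot\|_\sharp$. For $\tau\ge1$ and $r=s+\lfloor\tau/2\rfloor$,
\[
\Gamma_k(t,s)=\big[\Gamma_0(t,r+1)+\Gamma_1(t,r+1)a_r\big]\Gamma_k(r,s).
\]
The bracket differs from $S_e^{t-r-1}\cD_0$ by an operator of expected norm $O(\eps)$. Hence
\[
\big\|\E\Gamma_k(t,s)-S_e^{t-r-1}\cD_0\,\E\Gamma_k(r,s)\big\|_\rc\lesssim\eps\jb\tau^{-\frac34-\frac k2}.
\]
On the other hand, by \eqref{free} and \eqref{close},
\[
\|S_e^{t-r-1}\cD_0\,\E\Gamma_k(r,s)\|_\rr\le C_0(C_0+C\eps)\jb{t-r-1}^{-\frac34}\jb{r-s}^{-\frac k2}.
\]
All of these operators are periodic, so their row and column norms agree. With Lemma \ref{l:fluct}, we conclude that $\tn\Gamma\le C_1+C\eps$ on an overwhelming event, where $C_1\ge C_0$ depends only on $C_0$.

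Choose $M=C_1+1$, and then $\eps_0$ small. On an overwhelming event we also have $|U_t^s|_\uu\lesssim\eps^2$ by Lemma \ref{l:sol}, and $\max\|\eta_{t,i}\|_\fE\lesssim\sigma\sqrt p\lesssim\eps^2$ by the Gaussian moment bound in $\fE$. Thus \eqref{boot} implies $\Prob(\fm\le1)\ge3/4$.

Finally, for each $W$ the quantity $\fm$ is continuous in $\sigma'$. Consider the set of $\sigma'\in[0,\sigma]$ for which $\Prob(\fm\le1)\ge3/4$. It contains $0$ by \eqref{free}, and it is closed by Fatou's lemma. It is relatively open, because \eqref{boot} holds at all nearby values. It therefore contains $\sigma$. The remaining assertions are \eqref{rare}, Lemma \ref{l:sol} and \eqref{close}. \qed

\section{Nonlinear stability in dimensions $d\ge3$}

\begin{theorem}\label{t:main}
Let $d\ge3$, and assume {\rm(H0)--(H3)} and {\rm(D1)--(D3)}. There are $c,C,\delta_0>0$, depending only on the coefficients of the system, on $\bu$ and on $q$, with the following property. Let $N\ge1$, $\sigma>0$ and $0<\delta\le\delta_0$. Suppose that $u(0)-\bu$ has zero masses and $\|u(0)-\bu\|_{H^{2d+6}(\T)}\le c\delta$. Then, for all $t\ge0$,
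\begin{equation}\label{upper}
\Prob(\tau_\delta\le t)\le CN^d(1+t)\,e^{-c\delta^2/\sigma^2}.
\end{equation}
Conversely, if $Dq\not\equiv0$ and $N\ge C$, then
\begin{equation}\label{lower}
\Prob(\tau_\delta>t)\le\exp\big(-cN^d\lfloor t\rfloor\,e^{-C\delta^2/\sigma^2}\big).
\end{equation}
\end{theorem}

In particular, for nontrivial noise and $C\le N\le e^{c\delta^2/(2d\sigma^2)}$, the logarithm of the lifetime is comparable to $\delta^2/\sigma^2$, with probability tending to one as $\delta/\sigma\to\infty$.

\begin{proof}
Take $\eps=\eps_0$. With $c$ small and $C$ large, \eqref{upper} is trivial unless $\delta/\sigma$ is large and \eqref{param} holds for a suitable $T$. We assume both. The noise is now that of Lemma \ref{l:rec}(c). Proposition \ref{p:lin} applies on each window $[s,s+T]$, after extending the noise in that window periodically.

\emph{Local tails.} Fix $s\le r\le s+T$ and a cell $i$. Let $G=\|1_iU^s_r\|+|\phi_i-\bar\phi|$, where $\phi$ is the phase of $U_r^s$. By Proposition \ref{p:lin} and Markov's inequality, the event $\{\fm\le1,\ G\le C_2\sigma\}$ has probability at least $1/2$ for some constant $C_2$. Let $\lambda\le\eps_0$. By \eqref{mlip}, a Cameron--Martin shift of length $c\lambda/\sigma$ from this event stays in $\{\fm\le2\}$. By \eqref{lip} and \eqref{osc}, it increases $G$ by at most $\lambda$. Borell's inequality gives
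\begin{equation}\label{tail}
\Prob(G>C_2\sigma+\lambda)\le e^{-c\lambda^2/\sigma^2}.
\end{equation}
The same bound holds for $\|\eta_{r,i}\|_\fE$.

\emph{Joining the windows.} Put $s_j=jT/2$. Let $\mathcal E_j$ be the event that $\fm\le4$ and \eqref{forget} hold for the window $[s_j,s_{j+2}]$. Its complement has probability $O(T^{-50})$. Since $N^{d/2}\le T^{1/8}$, on $\mathcal E_j$ we have
\begin{equation}\label{match}
\|U^{s_j}_{s_{j+2}}-U^{s_{j+1}}_{s_{j+2}}\|\le T^{-1/2}.
\end{equation}
On this window, $V_r=U_r-U_r^{s_j}\in\cX$ satisfies $V_{r+1}=A_rV_r+\cD n_r$, where $\sum_i\|1_in_r\|\lesssim\|V_r\|^2$ by \eqref{local}. We use the inequality $\|Bv\|\le\|B\|_\rc\sum_i\|1_iv\|$ and the identity $A_rV_r=\cD_0V_r+\cD_1a_rV_r$. For $r_0\in\{s_j,s_{j+1}\}$ and $r_0\le r\le s_{j+2}$, they give
\[
\|V_r\|\lesssim\min\big\{1,N^{d/2}\jb{r-r_0}^{-3/4}\big\}\|V_{r_0}\|+\sum_{r_0\le l<r}\jb{r-l}^{-5/4}\|V_l\|^2 .
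\]
If $\|V_{r_0}\|$ is small, it follows that $\|V_r\|\lesssim\|V_{r_0}\|$ for these $r$, and that $\|V_{s_{j+2}}\|\le\frac12\|V_{r_0}\|$.

Apply this with $r_0=0$ for $j=0$, and with $r_0=s_{j+1}$ for $j\ge1$. By \eqref{match} and induction,
\[
\|U_{s_{j+1}}-U^{s_j}_{s_{j+1}}\|\le\|U_0\|+2T^{-1/2}\qquad(j\ge1),
\]
provided that $\mathcal E_0,\dots,\mathcal E_{j-1}$ hold. Thus, outside an event of probability $O((1+t)T^{-50})$, every integer $r\le t$ satisfies
\[
\|U_r-U_r^{s(r)}\|\lesssim\|U_0\|+T^{-1/2}\lesssim c\delta+\sigma
\]
for a deterministic $s(r)\in[r-T,r]$. Now apply \eqref{tail}, with $\lambda$ a small multiple of $\delta$, at each of the at most $N^d(1+t)$ pairs $(r,i)$. By \eqref{osc} and Lemma \ref{l:rec}(c), the solution then exists on $[0,\lfloor t\rfloor+1]$ and stays within $\delta/2$ of the translates of $\bu$. Since $T^{-50}\le e^{-c\delta^2/\sigma^2}$, this proves \eqref{upper}.

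\emph{Optimality.} Suppose that $\tau_\delta>r+1$, with $r$ an integer. Translates of $\bu$ are steady solutions, so the drift in \eqref{spde} is $O(\delta)$ in $L^\infty$ on $[r,r+1]$. Also, $u(r)$ and $u(r+1)$ lie within $\delta$ of $\Z^d$-periodic functions. Hence $\Xi_r=\sigma D(q*(\mathcal W(r+1)-\mathcal W(r)))$ satisfies
\[
|\Xi_r(x+e_1)-\Xi_r(x)|\le C\delta\qquad\text{for all }x .
\]
Because $Dq$ is nonzero and compactly supported, for $N\ge C$ some component of this difference is Gaussian with variance comparable to $\sigma^2$. These variables are independent for different $r$, and at $cN^d$ well separated points $x$. Each exceeds $C\delta$ in absolute value with probability at least $ce^{-C'\delta^2/\sigma^2}$. This gives \eqref{lower}.
\end{proof}

\section{Asymptotic behavior in dimensions $d\ge3$}

Let $u(0)=\bu$, and assume \eqref{param}. With $S_e$ as in Proposition \ref{p:lin}, define the Gaussian process
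\begin{equation}\label{OU}
G_{t+1}=S_eG_t+\cD\,b(0,0)\eta_t,\qquad G_0=0 .
\end{equation}
By Lemma \ref{l:robust}, its slow modes are convection--diffusion waves. They are damped at a rate comparable to $|\xi|^2$, and they travel with real speeds $\alpha_j^{K_e}=\alpha_j+O(\eps)$. It is thus a linear stochastic Whitham dynamics with renormalized coefficients. By \eqref{free}, $\jb{v,G_t}$ has standard deviation $O(\sigma\|v\|)$.

\begin{theorem}\label{t:gauss}
Under the hypotheses of Theorem \ref{t:main}, with $u(0)=\bu$ and \eqref{param}, there is an event $\Omega$ of probability at least $1-T^{-1000}$ on which the solution exists on $[0,T]$ and has states $U_t$. For all integers $t\le T$, and all $v\in L^2(\T)$ orthogonal to the $\Z^d$-periodic elements of $\cX$,
\[
\big(\E\,|\jb{v,U_t-G_t}|^2\big)^{1/2}\le C\eps\sigma\|v\|,
\]
where $\E$ is the expectation conditional on $\Omega$. In particular, each phase $\phi_i-\bar\phi$ has root mean square $O(\sigma)$, and differs from the corresponding Gaussian phase by $O(\eps\sigma)$, uniformly in $i$, $t$ and $N$.
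\end{theorem}

\begin{proof}
Take $\Omega=\{\fm\le4\}$ for the window $[0,T]$. We may assume that $4\eps_0\le\delta_1$, so Lemma \ref{l:rec}(c) applies on $\Omega$. Let $\|v\|=1$ and $F=\jb{v,U_t-G_t}$. The mean of $U_t-G_t$ is a periodic element of $\cX$, so $\E F=0$. By \eqref{dots},
\[
\dot F=\sigma\sum_{r<t}\big\langle v,\big(\Gamma_1(t,r+1)b_r-S_e^{t-r-1}\cD\,b(0,0)\big)\zeta_r\big\rangle .
\]
On $\Omega$ we have $\|b_r-b(0,0)\|\lesssim\eps$. Hence, for $t\ge1$,
\[
(\Ez|\dot F|^2)^{1/2}\lesssim\sigma\big(\|\Theta(t,1)-\Theta_e(t,1)\|+\eps\big).
\]
Now use \eqref{thetae} and Lemma \ref{l:conc}(i). The last assertion follows from \eqref{osc}.
\end{proof}

If $\sigma\to0$ and $\sigma^2\log N\to0$, one can take $\eps\to0$. The error is then $o(\sigma)$ at all wavelengths up to the size of the torus, and for times far beyond the relaxation time $N^2$.

\section{Discussion and open problems}

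Theorem \ref{t:main} says that long waves, although they are only weakly damped, give the noise no faster way of destroying the pattern than a large local fluctuation, up to a constant in the exponent. A single translation suffices for the whole torus. This is the long-range order expected above the critical dimension two. The constants in \eqref{upper} and \eqref{lower} do not match, and we have not identified the sharp one. It is natural to expect it to be the Freidlin--Wentzell cost of a localized excursion on $\R^d$.

Like the deterministic theory, the result is conditional on the spectral hypotheses. Example \ref{ex} verifies them for a system with one conservation law. We do not construct stable nonconstant waves with $\nu=n$.

Strict hyperbolicity is restrictive when there are many neutral modes. It serves here to keep the Whitham system hyperbolic after its coefficients have been changed by the noise. The deterministic analysis of \cite{RW} allows multiple characteristics. It would be interesting to know whether weak noise can destabilize such waves, and when a symmetry prevents this.

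The argument does not cover $d=2$. There the exponent $5/4$ in \eqref{conv} becomes $1$, and our estimate on the memory kernel would weaken to about $\sigma^2j^{-3/2}$. The sum in \eqref{Ksum} would then grow like a power of $T$, so an additional cancellation is needed. Multiplicative noise, and partially parabolic systems such as the compressible Navier--Stokes equations, also remain to be treated.

\begin{thebibliography}{KRYZ}

\bibitem[BDH]{BDH} A. Black, R. Drogin and F. Hern\'andez, \emph{Self-consistent equations and quantum diffusion for the Anderson model}, arXiv:2506.06468.

\bibitem[Bo]{Bo} V. I. Bogachev, \emph{Gaussian Measures}, Amer. Math. Soc., 1998.

\bibitem[BH]{BH} M. van den Bosch and H. J. Hupkes, \emph{Local phase tracking and metastability of planar waves in stochastic reaction-diffusion systems}, arXiv:2504.09350.

\bibitem[CGT]{CGT} G. Cannizzaro, M. Gubinelli and F. Toninelli, \emph{Gaussian fluctuations for the stochastic Burgers equation in dimension $d\ge2$}, Comm. Math. Phys. 405 (2024), 89.

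\bibitem[GNO]{GNO} A. Gloria, S. Neukamm and F. Otto, \emph{Quantification of ergodicity in stochastic homogenization: optimal bounds via spectral gap on Glauber dynamics}, Invent. Math. 199 (2015), 455--515.

\bibitem[HH]{HH} C. Hamster and H. J. Hupkes, \emph{Stability of travelling waves on exponentially long timescales in stochastic reaction-diffusion equations}, arXiv:2003.02044.

\bibitem[He]{He} F. Hern\'andez, \emph{Lecture notes on quantum diffusion and random matrix theory}, arXiv:2511.04380.

\bibitem[JNRZ]{JNRZ} M. A. Johnson, P. Noble, L. M. Rodrigues and K. Zumbrun, \emph{Behavior of periodic solutions of viscous conservation laws under localized and nonlocalized perturbations}, Invent. Math. 197 (2014), 115--213.

\bibitem[JZ1]{JZ1} M. A. Johnson and K. Zumbrun, \emph{Nonlinear stability of periodic traveling wave solutions of systems of viscous conservation laws in the generic case}, J. Differential Equations 249 (2010), 1213--1240.

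\bibitem[JZ2]{JZ2} M. A. Johnson and K. Zumbrun, \emph{Nonlinear stability of periodic traveling wave solutions of viscous conservation laws in dimensions one and two}, SIAM J. Appl. Dyn. Syst. 10 (2011), 189--211.

\bibitem[K]{K} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem[KRYZ]{KRYZ} S. Kotitsas, M. Romito, Z. Yang and X. Zhu, \emph{Gaussian fluctuations for the stochastic Landau--Lifshitz Navier--Stokes equation in dimension $d\ge2$}, arXiv:2512.04567.

\bibitem[LSU]{LSU} O. A. Lady\v zenskaja, V. A. Solonnikov and N. N. Ural'ceva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem[LP]{LP} F. Lust-Piquard, \emph{In\'egalit\'es de Khintchine dans $C_p$ $(1<p<\infty)$}, C. R. Acad. Sci. Paris S\'er. I 303 (1986), 289--292.

\bibitem[M]{M} J. MacLaurin, \emph{Metastability of waves and patterns subject to spatially-extended noise}, arXiv:2006.12627.

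\bibitem[MU]{MU} J. Magnen and J. Unterberger, \emph{The scaling limit of the KPZ equation in space dimension 3 and higher}, J. Stat. Phys. 171 (2018), 543--598.

\bibitem[OZ]{OZ} M. Oh and K. Zumbrun, \emph{Stability and asymptotic behavior of periodic traveling wave solutions of viscous conservation laws in several dimensions}, arXiv:0810.4130.

\bibitem[OZ2]{OZ2} M. Oh and K. Zumbrun, \emph{Low-frequency stability analysis of periodic traveling-wave solutions of viscous conservation laws in several dimensions}, Z. Anal. Anwend. 25 (2006), 1--21.

\bibitem[P1]{P1} G. Pisier, \emph{Probabilistic methods in the geometry of Banach spaces}, Lecture Notes in Math. 1206, Springer, 1986, 167--241.

\bibitem[P2]{P2} G. Pisier, \emph{Introduction to Operator Space Theory}, Cambridge Univ. Press, 2003.

\bibitem[RW]{RW} L. M. Rodrigues and A. Wheeler, \emph{Nonlinear stability of two-dimensional periodic waves in parabolic systems with conservation laws}, arXiv:2508.04023.

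\bibitem[S]{S} G. Schneider, \emph{Nonlinear diffusive stability of spatially periodic solutions: abstract theorem and higher space dimensions}, Tohoku Math. Publ. 8 (1998), 159--167.

\bibitem[Se]{Se} D. Serre, \emph{Spectral stability of periodic solutions of viscous conservation laws: large wavelength analysis}, Comm. Partial Differential Equations 30 (2005), 259--282.

\bibitem[Zw]{Zw} R. Zwanzig, \emph{Nonequilibrium Statistical Mechanics}, Oxford Univ. Press, 2001.

\end{thebibliography}

\end{document}
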